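\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[Convergence of the twisted K\"ahler-Ricci flow]{An Elementary Proof of
Convergence for the Twisted K\"ahler-Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\overline{\del}}
\newcommand{\ddb}{i\del\dbar}
\newcommand{\osc}{\mathrm{osc}\,}
\newcommand{\ddt}{\frac{\del}{\del t}}
\newcommand{\ho}{\hat\omega}
\newcommand{\hn}{\hat\nu}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Collins-Sz\'ekelyhidi that the twisted
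K\"ahler-Ricci flow converges exponentially, from any initial metric, if its
K\"ahler class contains a twisted K\"ahler-Einstein metric. The proof does not
use Perelman's entropy or his estimates, a lower bound or coercivity for an
energy functional, or the uniqueness of twisted K\"ahler-Einstein metrics.
Uniqueness and the lower bound for the Ding energy follow as corollaries.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about Hamilton's Ricci flow \cite{Ham} on a Fano manifold is to
show that it finds a K\"ahler-Einstein metric whenever there is one. We treat
this problem in the twisted setting of Collins-Sz\'ekelyhidi \cite{CS}.
Throughout, $M$ is a compact connected K\"ahler manifold of complex dimension
$n$, and $\alpha\geq0$ is a smooth closed $(1,1)$-form.

\begin{defn}
Write $\cP$ for the set of smooth K\"ahler metrics in the class
$2\pi c_1(M)-[\alpha]$. The twisted K\"ahler-Ricci flow starting at
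$\omega_0\in\cP$ is the solution of
\begin{equation}\label{eq:flow}
\ddt\omega=\omega+\alpha-\Ric(\omega),\qquad \omega(0)=\omega_0.
\end{equation}
\end{defn}

By the argument of Cao \cite{Cao} the solution is unique, exists for all
$t\geq 0$ and stays in $\cP$. The fixed points are the twisted
K\"ahler-Einstein metrics, that is, the solutions of
\begin{equation}\label{eq:tKE}
\Ric(\omega)=\omega+\alpha.
\end{equation}
Our purpose is to give a simple proof of the main theorem of \cite{CS}.

\begin{thm}\label{thm:main}
If \eqref{eq:tKE} has a solution $\ho$, then for every $\omega_0\in\cP$ the
flow \eqref{eq:flow} converges exponentially fast to a solution
$\omega_\infty$ of \eqref{eq:tKE}. More precisely, there is a $c>0$,
independent of $\omega_0$, such that for all $k$
\[ \Vert\omega(t)-\omega_\infty\Vert_{C^k(\ho)}\leq C(k,\omega_0)\,e^{-ct}. \]
\end{thm}

No assumption is made on the automorphisms of $M$, or on the symmetries of
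$\omega_0$. The argument also reproves the uniqueness theorem of Bando-Mabuchi
\cite{BM} and Berndtsson \cite{Ber}, for smooth $\alpha$, and the lower bound
for the Ding energy (see \cite{DT, Ber}).

\begin{cor}\label{cor:unique}
If $\ho$ solves \eqref{eq:tKE}, then it minimizes the twisted Ding energy on
$\cP$, and any other solution equals $\tau^*\ho$ for some
$\tau\in\mathrm{Aut}_0(M)$ with $\tau^*\alpha=\alpha$.
\end{cor}

For $\alpha=0$, Theorem~\ref{thm:main} was announced by Perelman, and proofs
were given by Tian-Zhu \cite{TZ1, TZ2} and Tian-Zhang-Zhang-Zhu \cite{TZZZ}.
The proof in \cite{CS} first extends to the twisted flow Perelman's entropy,
his non-collapsing theorem, his bounds on the Ricci potential \cite{ST}, and
the uniform Sobolev inequality. It then finds the limit of the entropy using
the lower bound for the Mabuchi energy, and concludes with Berndtsson's
uniqueness theorem and the convergence criterion of Phong-Song-Sturm-Weinkove
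\cite{PSSW}. The shortest earlier argument that we know is that of
Guo-Phong-Sturm \cite{GPS}, for $\alpha=0$ (it also covers solitons). It takes
three substantial theorems as input: Perelman's estimates, the coercivity of
the Mabuchi energy modulo automorphisms due to Darvas-Rubinstein \cite{DR}, and
a version of the criterion in \cite{PSSW}. Recently Klemyatin \cite{Kle}
avoided Perelman's estimates by combining coercivity with new a priori
estimates. He assumes that the automorphism group of $(M,\alpha)$ has finite
center, and that $\omega_0$ is invariant under a maximal compact subgroup.

None of these results is used below. Beyond the existence of the flow and
textbook tools, we quote three classical estimates, which are stated in
Section~\ref{sec:smoothing}. They hold on any compact K\"ahler manifold and say
nothing about large times. Versions of all three are also needed in \cite{GPS}.

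From \cite{TZ2} and \cite{CS} we keep the idea of deforming the initial metric
to $\ho$. From \cite{CS} we also keep the idea of using a monotone quantity,
together with smoothing, to show that the distance to the orbit of $\ho$ must
avoid a certain value. What changes is the quantity and the distance. Let $u$
be the twisted Ricci potential of $\omega$, normalized so that
$\nu_\omega=e^{-u}\omega^n/\int_M\omega^n$ is a probability measure. In place
of Perelman's entropy and the oscillation of the K\"ahler potential we use
\[ H(\omega)=-\int_M u\,d\nu_\omega,\qquad
   d(\omega)=\inf_{\tau\in G}\Vert\tau^*\nu_\omega-\nu_{\ho}\Vert, \]
where $G$ is a group of automorphisms preserving $\alpha$, and the norm is the
total variation. To bound the speed of the flow in the oscillation norm one
needs a pointwise bound for $u$, which is Perelman's estimate. In total
variation the speed is bounded in terms of $H$ alone. At the same time, this
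weak distance is still strong enough for the flow to be smoothing.

In Section~\ref{sec:H} we recall that $H$ decreases along the flow, and that
the Ding energy satisfies $D'\leq-H$. In Section~\ref{sec:smoothing} we show
that if $d(\omega(t))$ is small, then up to the action of $G$ the metric
$\omega(t+3)$ lies in a fixed compact set. This bounds $D$ from below on
$[0,t]$, and so gives $H=O(1/t)$ with no need for a global lower bound on $D$.
In Section~\ref{sec:local} we prove that $d^2+|D|\leq CH$ near $\ho$, by
linearizing. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:convergence}
from the intermediate value theorem, and the same local inequality gives the
exponential rate.

Our conventions are $\omega=ig_{j\bar k}dz^j\wedge d\bar z^k$,
$\Delta=g^{j\bar k}\del_j\del_{\bar k}$ and $\Ric(\omega)=-\ddb\log\det g$.
We fix a solution $\ho$ of \eqref{eq:tKE}, with Laplacian $\hat\Delta$, and set
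$V=\int_M\ho^n$ and $\hn=\ho^n/V$. Norms of functions refer to $\ho$. For a
signed measure $\sigma$ we write $\Vert\sigma\Vert=\int_M|\sigma|$, which is
invariant under diffeomorphisms. Unless stated otherwise, constants depend only
on $(M,\ho,\alpha)$, and $C$ may change from line to line.

\section{The twisted $H$-functional}\label{sec:H}

In this section we collect the formal properties of the two functionals that we
need. For $\omega=\ho+\ddb\phi\in\cP$ set
\begin{equation}\label{eq:u}
u_\omega=\log\frac{\omega^n}{\ho^n}+\phi+\log\int_Me^{-\phi}d\hn,\qquad
\nu_\omega=\frac{e^{-u_\omega}\omega^n}{V}
=\frac{e^{-\phi}\hn}{\int_Me^{-\phi}d\hn}.
\end{equation}
We often drop the subscripts. The function $u$ is characterized by
\begin{equation}\label{eq:ricpot}
\ddb u=\omega+\alpha-\Ric(\omega),\qquad \int_Me^{-u}\omega^n=V,
\end{equation}
and the last expression in \eqref{eq:u} shows that $\nu_\omega$ determines
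$\omega$.

\begin{defn}
The twisted $H$-functional and the twisted Ding energy are
\[ \begin{aligned}
H(\omega)&=-\int_Mu\,d\nu=\int_M(e^u-1-u)\,d\nu,\\
D(\omega)&=-\frac{1}{(n+1)V}\sum_{j=0}^n\int_M\phi\,\omega^j\wedge\ho^{n-j}
-\log\int_Me^{-\phi}d\hn.
\end{aligned} \]
\end{defn}

For $\alpha=0$ these go back to Ding \cite{Ding} and Ding-Tian \cite{DT}, and
$H$ was studied in detail by He \cite{He}. Clearly $H\geq0$, with equality
exactly when $u=0$, that is, when $\omega$ solves \eqref{eq:tKE}. We have
$D(\ho)=0$, and along any smooth path in $\cP$
\begin{equation}\label{eq:varD}
\frac{d}{dt}D=\int_M\dot\phi\,\Big(d\nu-\frac{\omega^n}{V}\Big)
=\int_M\dot\phi\,(1-e^u)\,d\nu.
\end{equation}

Let $\Lambda$ be the finite dimensional (possibly zero) space of real functions
with $\hat\Delta f=-f$. The next lemma is the twisted form of results of Futaki
\cite{Fut} and Matsushima \cite{Mat}.

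\begin{lem}\label{lem:bochner}
\begin{itemize}
\item[(i)] If $\omega\in\cP$ and $\int_Mf\,d\nu=0$, then
$\int_M|f|^2d\nu\leq\int_M|\dbar f|^2_\omega\,d\nu$.
\item[(ii)] If $f\in\Lambda$, then the vector field
$X_f=\mathrm{Re}\,(\hat g^{j\bar k}f_{\bar k}\del_j)$ is real holomorphic, and
$\mathcal{L}_{X_f}\alpha=0$, $\mathcal{L}_{X_f}\ho=\ddb f$.
\end{itemize}
\end{lem}

\begin{proof}
For a complex valued $f$ put $Z^j=g^{j\bar k}f_{\bar k}$ and
$Lf=-e^u\nabla_j(e^{-u}Z^j)$, so that $L=\dbar^*\dbar$ on $L^2(\nu)$. By
\eqref{eq:ricpot} we have
$R_{j\bar k}+u_{j\bar k}=g_{j\bar k}+\alpha_{j\bar k}$, so commuting
derivatives gives
\[ \nabla_{\bar k}Lf=-e^u\nabla_j(e^{-u}\nabla_{\bar k}Z^j)
+(g_{j\bar k}+\alpha_{j\bar k})Z^j. \]
If $Lf=\lambda f$, we multiply by $\overline{Z^k}$ and integrate by parts to
get
\[ (\lambda-1)\int_M|Z|^2d\nu
=\int_M\big(|\dbar Z|^2+\alpha_{j\bar k}Z^j\overline{Z^k}\big)\,d\nu. \]
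Since $\alpha\geq0$, every non-zero eigenvalue of $L$ is at least $1$, which is
(i). If $\omega=\ho$ and $f\in\Lambda$, then $\lambda=1$. Hence $Z$ is
holomorphic and, again because $\alpha\geq0$, we have $\iota_Z\alpha=0$. Also
$\iota_Z\ho=i\dbar f$, so (ii) follows from Cartan's formula.
\end{proof}

Write $\tau_f$ for the time one map of $X_f$, and let
$G\subset\mathrm{Aut}_0(M)$ be the group generated by the $\tau_f$ with
$f\in\Lambda$. Each $\tau\in G$ preserves $\alpha$ and $\cP$, and takes
solutions of the flow to solutions. By \eqref{eq:ricpot} we have
$u_{\tau^*\omega}=\tau^*u_\omega$ and $\nu_{\tau^*\omega}=\tau^*\nu_\omega$,
so $H$ is $G$-invariant.

The energy $D$ is $G$-invariant too. Indeed, by \eqref{eq:varD} the difference
$D(\tau_f^*\omega)-D(\omega)$ is independent of $\omega$, so it equals
$D(\tau_f^*\ho)$. This vanishes, since $u=0$ along the path
$s\mapsto\tau_{sf}^*\ho$.

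Along the flow we write $H(t)$, $D(t)$, $\nu(t)$ for the values at $\omega(t)$.
The first inequality below is due to Pali \cite{Pali} and
Phong-Song-Sturm-Weinkove \cite{PSSW} (see \cite{CS} for the twisted case), and
the second was noted by Donaldson \cite{Don}. The third is a variant of
Pinsker's inequality, which is applied to $H$ in \cite{He}.

\begin{prop}\label{prop:mono}
Along the flow \eqref{eq:flow} we have $H'\leq0$ and $D'\leq-H$. If
$H(t)\leq1$, then
\begin{equation}\label{eq:speed}
\Vert\nu(t')-\nu(t)\Vert\leq5\int_t^{t'}\sqrt{H(s)}\,ds
\qquad\text{for all } t'\geq t.
\end{equation}
\end{prop}

\begin{proof}
Normalize the potentials so that $\nu=e^{-\phi}\hn$, and let $v=\dot\phi$. Then
$\dot\nu=-v\nu$ and $\dot u=\Delta v+v$. In particular $\int_Mv\,d\nu=0$. The
flow equation says that $v-u$ is constant on $M$, so $v=u+H$. Integration by
parts gives $\int_M\Delta v\,d\nu=\int_M|\dbar v|^2d\nu$, and therefore
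\[ H'=\int_M(uv-\Delta v-v)\,d\nu=\int_M(v^2-|\dbar v|^2)\,d\nu\leq0 \]
by Lemma~\ref{lem:bochner}. From \eqref{eq:varD} and the inequality
$ue^u\geq e^u-1$ we get
\[ D'=\int_Mu(1-e^u)\,d\nu\leq-H. \]
Finally $(u^+)^2\leq2(e^u-1-u)$, where $u^+=\max(u,0)$, so
\[ \Vert\dot\nu\Vert=2\int_Mv^+d\nu\leq2\int_Mu^+d\nu+2H\leq2\sqrt{2H}+2H. \]
This is at most $5\sqrt H$ when $H\leq1$.
\end{proof}

\section{Smoothing from a total variation bound}\label{sec:smoothing}

In this section we show that if $\nu_\omega$ is close to $\hn$, then the flow
takes $\omega$ into a fixed compact set. We use the following three standard
estimates.

\begin{itemize}
\item[(A)] (H\"ormander \cite[4.4.5]{Hor}.) If $\psi$ is plurisubharmonic on
the unit ball of $\mathbb{C}^n$, with $\psi(0)=0$ and $\psi<1$, then
$\int_{|z|<1/2}e^{-\psi}\leq C(n)$.
\item[(B)] (Ko\l odziej \cite{Kol}.) For $\omega=\ho+\ddb\phi\in\cP$, a bound
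on $\Vert\omega^n/\ho^n\Vert_{L^2}$ implies a bound on $\osc\phi$.
\item[(C)] (Interior parabolic Evans-Krylov and Schauder estimates, see
\cite{BG} or \cite[Theorem 1.7]{To}.) If $\phi$ is a smooth solution of
\eqref{eq:MA} below, with $|\phi|\leq K$ and
$K^{-1}\ho\leq\ho+\ddb\phi\leq K\ho$ on $M\times[1,3]$, then
$\Vert\phi(2)\Vert_{C^k}\leq C(K,k)$ for all $k$.
\end{itemize}

The first lemma is proved like the positivity of Tian's $\alpha$-invariant
\cite{Tian}, but on small balls.

\begin{lem}\label{lem:exp}
There are $\epsilon_0,C>0$ such that if $\omega=\ho+\ddb\phi\in\cP$ and
$\Vert\nu_\omega-\hn\Vert\leq\epsilon_0$, then
\[ \int_Me^{-4(\phi-\sup\phi)}\,d\hn\leq C. \]
\end{lem}

\begin{proof}
Let $\eta=1/40$. By rescaling local coordinates we can find finitely many
charts whose unit balls $B_1$ cover $M$, such that each chart contains the
closure of the concentric ball $B_5$, and on $B_5$ we have $\ho=\ddb\rho$ with
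$|\rho|\leq\eta$.

Normalize $\phi$ so that $\nu_\omega=e^{-\phi}\hn$. Then $m=\sup\phi\geq0$, and
the set $E=\{|\phi|>\eta\}$ satisfies $(1-e^{-\eta})\hn(E)\leq\epsilon_0$. We
choose $\epsilon_0$ so small that in each chart the Lebesgue measure of
$E\cap B_5$ is less than half that of $B_1$.

Let $\phi(x)=m$, and take a chart with $x\in B_1$. The sub-mean value
inequality for $\phi+\rho$ on $B(x,1)$ gives $m\leq3\eta+m/2$. Hence
$m\leq6\eta$.

Now in any of the charts pick $y\in B_1\setminus E$, and set
\[ \psi=4\big(\phi+\rho-\phi(y)-\rho(y)\big). \]
This is plurisubharmonic on $B(y,4)$, with $\psi(y)=0$ and $\psi\leq36\eta<1$.
By (A) the integral of $e^{-\psi}$ over $B(y,2)\supset B_1$ is bounded. Since
$-4(\phi-m)\leq1-\psi$, summing over the charts proves the lemma.
\end{proof}

Given any potential $\phi(0)$ for $\omega_0$, the flow is
$\omega(t)=\ho+\ddb\phi(t)$, where
\begin{equation}\label{eq:MA}
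\dot\phi=\log\frac{(\ho+\ddb\phi)^n}{\ho^n}+\phi.
\end{equation}
The function $0$ solves this equation, and by the maximum principle any two
solutions satisfy
\begin{equation}\label{eq:compare}
\sup_M(\phi_1-\phi_2)(t)\leq e^t\sup_M(\phi_1-\phi_2)(0).
\end{equation}
The proof of the next result follows the smoothing argument of Guedj-Zeriahi
\cite{GZ}, which builds on Song-Tian \cite{SoT} and Sz\'ekelyhidi-Tosatti
\cite{SzT}.

\begin{prop}\label{prop:smoothing}
There is a set $\cK\subset\cP$, compact in the $C^\infty$ topology, such that
along any solution of the flow
\[ \Vert\nu(t)-\hn\Vert\leq\epsilon_0\quad\Longrightarrow\quad
\omega(t+3)\in\cK. \]
\end{prop}

\begin{proof}
We may assume that the hypothesis holds at time $0$. Solve \eqref{eq:MA} with
$\sup\phi(0)=0$, so that $\phi\leq0$ by \eqref{eq:compare}. Write
$\Box=\del_t-\Delta_{\omega(t)}$. We have $\Box\dot\phi=\dot\phi$ and
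$\Box(\phi-\phi(0))=\dot\phi-n+\Tr_\omega\omega_0$. It follows that
\[ Q=(1-e^{-t})\dot\phi-\phi+\phi(0)-nt \]
satisfies $\Box Q=-\Tr_\omega\omega_0<0$. Since $Q=0$ at $t=0$, we get
$Q\leq0$, that is,
\[ (1-e^{-t})\log\frac{\omega^n}{\ho^n}\leq e^{-t}\phi-\phi(0)+nt. \]
In particular
\begin{equation}\label{eq:vol}
\omega(t)^n\leq e^{2nt-2\phi(0)}\,\ho^n\qquad\text{for }t\geq1.
\end{equation}
By Lemma~\ref{lem:exp} this bounds $\omega(1)^n/\ho^n$ in $L^2$, so
$\osc\phi(1)\leq C$ by (B).

We now restart the flow at $\omega(1)$, resetting the time to $0$ and again
taking $\sup\phi(0)=0$. By \eqref{eq:compare} we then have $-C\leq\phi\leq0$
for $t\in[0,3]$, and \eqref{eq:vol} gives $\omega^n\leq C\ho^n$ for
$t\in[1,3]$.

Let $S=\Tr_\omega\ho$, and let $B\geq0$ be an upper bound for the bisectional
curvature of $\ho$. The Chern-Lu inequality \cite{Lu} and the flow equation
give
\[ \Delta\log S\geq\frac{\langle\Ric(\omega),\ho\rangle_\omega}{S}-BS,\qquad
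\dot S=\langle\Ric(\omega)-\omega-\alpha,\ho\rangle_\omega, \]
so $\Box\log S\leq BS$. Also $\Box\phi=\dot\phi-n+S$, and
$\dot\phi\geq-n\log S-C$ because $\ho^n/\omega^n\leq S^n$. Therefore, with
$A=3B+1$, the function $W=t\log S-A\phi$ satisfies
\[ \Box W\leq(1+An)\log S-S+C\qquad\text{on }M\times[0,3]. \]
At a maximum point of $W$ either $t=0$, or $\Box W\geq0$ and hence $S\leq C$.
In both cases $W\leq C$, and so $S\leq C$ for $t\in[1,3]$.

Together with the volume bound this gives $C^{-1}\ho\leq\omega\leq C\ho$ for
$t\in[1,3]$. By (C) all derivatives of $\phi$ are bounded at $t=2$, which is
time $3$ for the original flow. We let $\cK$ be the set of metrics satisfying
these bounds.
\end{proof}

\section{The twisted Ding energy near a solution}\label{sec:local}

In this section we prove an inequality for metrics close to $\ho$. It does not
involve the flow. The linearization of $u$ at $\ho$ is $\hat\Delta+1$, and its
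kernel $\Lambda$ can be removed by the action of $G$. This way of fixing the
gauge is classical, see Bando-Mabuchi \cite{BM} and Chen-Tian \cite{CT}.

\begin{prop}\label{prop:local}
There are $\epsilon_1,C>0$ such that if $\omega\in\cK$ and
$\Vert\nu_\omega-\hn\Vert\leq\epsilon_1$, then for some $\tau\in G$
\[ \Vert\tau^*\nu_\omega-\hn\Vert^2+|D(\omega)|\leq CH(\omega). \]
\end{prop}

\begin{proof}
Write $\omega=\ho+\ddb\phi$ with $\int_M\phi\,d\hn=0$. The map
$\omega\mapsto\nu_\omega$ is continuous and injective on the compact set $\cK$,
which contains $\ho$. So we can make $\Vert\phi\Vert_{C^2}$ as small as we like
by decreasing $\epsilon_1$.

For $f\in\Lambda$, Lemma~\ref{lem:bochner} shows that $\tau_f^*\omega$ has the
potential
\[ \phi_f=\phi\circ\tau_f+\int_0^1f\circ\tau_{sf}\,ds. \]
Let $\Pi$ be the $L^2$ projection onto $\Lambda$. The map
$(f,\phi)\mapsto\Pi\phi_f$ from $\Lambda\times C^2(M)$ to $\Lambda$ is $C^1$.
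It vanishes at the origin, where its derivative in $f$ is the identity. By the
implicit function theorem we can solve $\Pi\phi_f=0$, with $f\to0$ as
$\phi\to0$ in $C^2$. Set $\tau=\tau_f$ and $\psi=\phi_f-\int_M\phi_f\,d\hn$.
Then $\psi$ is a potential for $\tau^*\omega$, it is orthogonal to $\Lambda$
and to the constants, and $\delta=\Vert\psi\Vert_{C^2}$ is as small as we like.

Let $u=u_{\tau^*\omega}$. In \eqref{eq:u} the first term is
$\hat\Delta\psi+O(|\del\dbar\psi|^2)$, and the last is
$O(\Vert\psi\Vert^2_{L^2})$ because $\psi$ has mean zero. The elliptic estimate
for $\hat\Delta+1$ on the orthogonal complement of its kernel then gives
\[ \Vert\psi\Vert_{W^{2,2}}\leq C\Vert(\hat\Delta+1)\psi\Vert_{L^2}
\leq C\Vert u\Vert_{L^2}+C\delta\Vert\psi\Vert_{W^{2,2}}. \]
For small $\delta$ we can absorb the last term, and we also have $|u|\leq1$ and
$\tau^*\nu_\omega\geq\hn/2$. Since $e^u-1-u\geq u^2/3$ for $|u|\leq1$, we
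obtain
\begin{equation}\label{eq:psiH}
\Vert\psi\Vert^2_{W^{2,2}}\leq C\Vert u\Vert^2_{L^2}\leq CH(\tau^*\omega).
\end{equation}

For $s\in[0,1]$ let $\omega_s=\ho+s\,\ddb\psi$. The densities of
$\nu_{\omega_s}$ and $\omega_s^n/V$ with respect to $\hn$ both differ from $1$
by at most $C\Vert\psi\Vert_{W^{2,2}}$ in $L^2$. Taking $s=1$, and also
integrating \eqref{eq:varD} along this path, we find
\[ \Vert\tau^*\nu_\omega-\hn\Vert^2+|D(\tau^*\omega)|
\leq C\Vert\psi\Vert^2_{W^{2,2}}. \]
The result follows from \eqref{eq:psiH} and the $G$-invariance of $H$ and $D$.
\end{proof}

\section{Convergence of the flow}\label{sec:convergence}

We now combine the three propositions to prove Theorem~\ref{thm:main}. Recall
that
\[ d(\omega)=\inf_{\tau\in G}\Vert\tau^*\nu_\omega-\hn\Vert. \]
This is $G$-invariant, and since $G$ preserves the total variation norm,
\begin{equation}\label{eq:lip}
|d(\omega)-d(\omega')|\leq\Vert\nu_\omega-\nu_{\omega'}\Vert.
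\end{equation}
Fix $\epsilon=\frac13\min(\epsilon_0,\epsilon_1)$. The following takes the
place of the gap estimate in \cite[Section 5]{CS}.

\begin{prop}\label{prop:gap}
For every $A\geq0$ there is a $T>0$ with the following property. If a solution
of the flow has $D(0)\leq A$, and $d(\omega(t))\leq\epsilon$ at some time
$t\geq T$, then $d(\omega(t))<\epsilon$. Moreover, for this $t$,
\begin{equation}\label{eq:gap}
H(t)\leq\frac{A+C}{t},\qquad |D(t+3)|\leq CH(t+3).
\end{equation}
\end{prop}

\begin{proof}
Pulling back the whole flow by an element of $G$, we can assume that
$\Vert\nu(t)-\hn\Vert\leq2\epsilon$. By Proposition~\ref{prop:smoothing} we
have $\omega(t+3)\in\cK$, and so $D(t)\geq D(t+3)\geq-C$. Now
Proposition~\ref{prop:mono} gives
\[ tH(t)\leq\int_0^tH(s)\,ds\leq D(0)-D(t)\leq A+C. \]
If $T$ is large, depending on $A$, then \eqref{eq:speed} implies
\[ \Vert\nu(t+3)-\nu(t)\Vert\leq15\sqrt{H(t)}\leq\epsilon. \]
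Thus $\Vert\nu(t+3)-\hn\Vert\leq\epsilon_1$, and Proposition~\ref{prop:local}
applies to $\omega(t+3)$. It gives the second inequality in \eqref{eq:gap}, and
together with \eqref{eq:lip} it gives
\[ d(\omega(t))\leq d(\omega(t+3))+15\sqrt{H(t)}\leq C\sqrt{H(t)}
\leq C\sqrt{\frac{A+C}{T}}. \]
This is less than $\epsilon$ once $T$ is large enough.
\end{proof}

\begin{prop}\label{prop:trap}
For any $\omega_0\in\cP$ there are $A,T$ such that $d(\omega(t))<\epsilon$ and
\eqref{eq:gap} hold for all $t\geq T$.
\end{prop}

\begin{proof}
Write $\omega_0=\ho+\ddb\phi_0$, and for $s\in[0,1]$ let $\omega^s(t)$ be the
flow starting at $\ho+s\,\ddb\phi_0$. Put $A=\max_sD(\omega^s(0))$, take $T$
from Proposition~\ref{prop:gap}, and fix $t\geq T$. The function
$s\mapsto d(\omega^s(t))$ is continuous, by \eqref{eq:compare}, \eqref{eq:u}
and \eqref{eq:lip}. It vanishes at $s=0$, and by Proposition~\ref{prop:gap} it
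never equals $\epsilon$. Hence it is less than $\epsilon$ at $s=1$, and then
Proposition~\ref{prop:gap} gives \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Constants written $C'$ may depend on $\omega_0$. By
Proposition~\ref{prop:trap} we have $H(t)\to0$, and $|D(t)|\leq CH(t)$ for
large $t$. Since $D$ is decreasing and tends to zero, it is non-negative along
the flow. For large $t$ we have
\[ D'\leq-H\leq-C^{-1}D, \]
so $D(t)\leq C'e^{-4ct}$ with $c=1/(4C)$. It follows that
\[ H(t+1)\leq\int_t^{t+1}H(s)\,ds\leq D(t)\leq C'e^{-4ct}, \]
and then \eqref{eq:speed} gives, for large $t$,
\begin{equation}\label{eq:cauchy}
\Vert\nu(t')-\nu(t)\Vert\leq C'e^{-2ct}\qquad\text{for all }t'\geq t.
\end{equation}

Choose $t_0\geq T$ so large that \eqref{eq:cauchy} holds at $t_0$ with right
hand side at most $\epsilon$. Choose $\tau\in G$ with
$\Vert\tau^*\nu(t_0)-\hn\Vert<\epsilon$. For this one $\tau$ we have
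$\Vert\tau^*\nu(t)-\hn\Vert\leq2\epsilon$ at all times $t\geq t_0$, and so
$\tau^*\omega(t+3)\in\cK$ by Proposition~\ref{prop:smoothing}. Thus the flow
itself stays in a compact subset of $\cP$.

The potentials normalized by $\nu(t)=e^{-\phi(t)}\hn$ are therefore bounded in
every $C^k$, and by \eqref{eq:cauchy} they satisfy
$\Vert\phi(t')-\phi(t)\Vert_{L^1}\leq C'e^{-2ct}$. For $m$ large in terms of
$k$ and $n$ we have the interpolation inequality
\[ \Vert h\Vert_{C^k}\leq C_k\Vert h\Vert_{L^1}^{1/2}\Vert h\Vert_{C^m}^{1/2}, \]
so $\phi(t)$ converges in each $C^k$ at the rate $e^{-ct}$. By compactness the
limit $\omega_\infty$ of the metrics lies in $\cP$. It has
$H(\omega_\infty)=0$, so it solves \eqref{eq:tKE}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
We have just seen that $D(\omega_0)\geq0=D(\ho)$ for every $\omega_0\in\cP$.
If $\omega$ solves \eqref{eq:tKE}, then the flow starting at $\omega$ is
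constant. By Proposition~\ref{prop:trap} we can assume, after acting by $G$,
that $\Vert\nu_\omega-\hn\Vert<\epsilon$, and then $\omega\in\cK$ by
Proposition~\ref{prop:smoothing}. Since $H(\omega)=0$,
Proposition~\ref{prop:local} gives $\tau\in G$ with $\tau^*\nu_\omega=\hn$.
This means that $\tau^*\omega=\ho$.
\end{proof}

\end{document}
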